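\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{case-one}{Case 1}
\newtheorem*{case-two}{Case 2}
\newenvironment{subproof}{\proof[Proof of Claim]}{\endproof}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title[A short proof of the Geelen--Joeris theorem]{A Short Proof of the
Geelen--Joeris Generalization of the Grid Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C40 (Primary), 05C83 (Secondary)}
\keywords{connectivity, tree-width, unavoidable minors, grid theorem}

\begin{document}

\begin{abstract}
  Geelen and Joeris showed that, if every tree-decomposition of a graph with
  adhesion less than $\theta$ has large width, then the graph has either
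  $K_{\theta,n}$ or a large generalized wheel as a minor. We give a short,
  self-contained proof of their theorem, including its rooted form. The proof
  takes a widest ladder in the graph and closes it into a wheel with one
  application of Menger's Theorem.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of a theorem of Geelen and Joeris~\cite{GJ} that
generalizes the Grid Theorem of Robertson and Seymour~\cite{RS}. We first state
the theorem in terms of highly-connected sets, then in terms of tree-width, and
then compare our argument with earlier work.

A set $U$ of vertices of a graph $G$ is \emph{$\theta$-connected} if any two
subsets $X,Y\subseteq U$ of the same size $k\le\theta$ are joined by $k$ disjoint
paths of $G$. Paths with just one vertex are allowed.

\subsection*{Generalized wheels}
Take a tree $T$ with $t\ge1$ vertices, a set $Z$ of $\ell\ge 0$ new vertices, a
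map $\psi:Z\to V(T)$, and a permutation $\pi$ of $V(T)$. For $n\ge3$, consider
the graph with vertex set $\{v_i: v\in V(T),\,1\le i\le n\}\cup Z$ and the
following edges:
\begin{enumerate}[(W$_1$)]
\item $u_iv_i$, for $uv\in E(T)$ and $1\le i\le n$;
\item $v_iv_{i+1}$, for $v\in V(T)$ and $1\le i<n$;
\item $z\,\psi(z)_i$, for $z\in Z$ and $1\le i\le n$; and
\item $v_n\,\pi(v)_1$, for $v\in V(T)$.
\end{enumerate}
Following~\cite{GJ}, we call it a \emph{$(\theta;n)$-wheel}, where
$\theta=2t+\ell$. We refer to the edges in (W$_4$) as its \emph{closing edges}.

A model of this wheel in $G$ is \emph{rooted in $U$} if, for some $\rho\in V(T)$,
the branch sets of $\rho_1,\ldots,\rho_n$ all meet $U$. A model of $K_{\theta,n}$
is \emph{rooted in $U$} if the branch sets of its side of size $n$ all meet $U$.

\begin{theorem}[Geelen and Joeris]
  \label{thm:rooted}
  Given integers $\theta\ge2$ and $n\ge3$, there is an integer $m$ with the
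  following property. Whenever $U$ is a $\theta$-connected set of at least $m$
  vertices in a graph $G$, there is a model in $G$, rooted in $U$, of
  $K_{\theta,n}$ or of a $(\theta;n)$-wheel.
\end{theorem}

Contracting each branch set onto one of its vertices, chosen in $U$ where
possible, gives the formulation in~\cite[Theorem~9.3]{GJ}.

\subsection*{Tree-width}
The \emph{$\theta$-tree-width} of a graph is the least width of a
tree-decomposition with adhesion less than $\theta$. By the usual correspondence
between tree-decompositions and clique-sums, it can equally be defined using
clique-sums of order less than $\theta$. The main theorem of~\cite{GJ} reads as
follows.

\begin{theorem}[Geelen and Joeris]
  \label{thm:main}
  Given integers $\theta\ge2$ and $n\ge3$, there is an integer $m$ such that
  every graph of $\theta$-tree-width at least $m$ has $K_{\theta,n}$ or a
  $(\theta;n)$-wheel as a minor.
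\end{theorem}

We prove both theorems in full. The only results that we quote are Menger's
Theorem and the Erd\H{o}s--Szekeres Theorem. In particular we do not use the Grid
Theorem, which is a consequence of these results; see~\cite[Section~10]{GJ}. We
make no attempt to obtain good bounds.

\subsection*{The proof and earlier work}
Unavoidable minors for connectivity three and four were found by Oporowski,
Oxley, and Thomas~\cite{OOT}, and Gollin and Heuer~\cite{GH} treated infinite
$\theta$-connected sets. The only proof of Theorems~\ref{thm:rooted}
and~\ref{thm:main} that we know of is the one in~\cite{GJ} and in Joeris's
thesis~\cite{Joeris}. It works with a cyclic structure, called a necklace, that
has $t$ paths running through a sequence of beads, $s$ paths returning from the
last bead to the first, and $\ell$ hubs. It raises $t+s+\ell$ one step at a time,
first eliminating long jumps and then analysing necklaces without them, and
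finally it rebalances $s$ against $t$.

We keep the beads, the $t$ paths, and the hubs, but we discard the returning
paths and maximize $t+\ell$ alone. We call the resulting structure a ladder. The
point is that maximality supplies the returning paths by counting. Among
$\theta-\ell$ suitably chosen disjoint paths that avoid the hubs, at most $t$ meet
a typical segment of the ladder, since otherwise there is a wider ladder. The
other $\theta-t-\ell$ paths go around that segment. The same count, made on both
sides of a segment, shows that $2t+\ell\ge\theta$. Menger's Theorem then yields
all the closing edges at once. So no jumps have to be rerouted, no returning
paths have to be maintained, and there is no induction for rebalancing. We do not
reprove the companion result of~\cite{GJ} on nearly-balanced necklaces, which is
no longer needed.

Several ingredients are borrowed. From~\cite{GJ} we take the beads and hubs, the
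use of a long path or a vertex of high degree to get started, the pigeonhole
argument on trees, and the idea of trading paths and hubs for one another at the
end. The minimal choice of paths in Lemma~\ref{lem:crowd} comes from the proof of
the Grid Theorem by Diestel, Jensen, Gorbunov, and Thomassen~\cite{DJGT}, on
which~\cite{GJ} also draws. Rambaud~\cite{Rambaud} has a closely related lemma,
without roots or hubs, which finds the product of a $k$-vertex tree and a long
path as a minor when many disjoint connected subgraphs each meet $k$ disjoint
paths. Section~\ref{sec:bags} contains nothing new and is included to keep the
proof self-contained.

\section{Preliminaries}

In this section we fix terminology and record the standard facts that we use.
All graphs are finite, and loops and parallel edges play no role.

\subsection*{Paths}
An \emph{$(X,Y)$-path} is a path, taken with a direction, whose first vertex is in
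$X$ and whose last vertex is in $Y$. \emph{Disjoint} always means vertex-disjoint.
Menger's Theorem says that the largest number of disjoint $(X,Y)$-paths equals the
least size of a vertex set meeting all $(X,Y)$-paths. The Erd\H{o}s--Szekeres
Theorem~\cite{ES} implies that any sequence of $m^2$ distinct numbers has a
monotone subsequence of length $m$. Counting vertices by their distance from a
fixed vertex gives the following fact.
\begin{itemize}
\item[$(*)$] For $a,b\ge2$, a connected graph with at least $a^b$ vertices has a
  vertex of degree at least $a$ or a path with $b$ vertices.
\end{itemize}

\subsection*{Models}
A vertex set is \emph{connected} if it induces a non-empty connected subgraph.
Two disjoint sets are \emph{adjacent} if some edge joins them. A \emph{model} of
$H$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $H$ so
that adjacent vertices receive adjacent sets. Thus $H$ is a minor of $G$ exactly
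when it has a model in $G$.

To \emph{grow} a family of disjoint connected sets in a graph is to add to one of
the sets a neighbour that lies in none of them, and to repeat this for as long as
possible. The resulting sets are disjoint and connected, and they cover each
component that they meet.

\subsection*{Tree decompositions}
A \emph{tree-decomposition} of $G$ is a family $(V_x:x\in V(T))$ of vertex sets,
called \emph{bags}, indexed by the nodes of a tree $T$. It is required that the
ends of each edge of $G$ share a bag, and that the nodes whose bags contain a
given vertex form a non-empty subtree. The \emph{width} is the largest value of
$|V_x|-1$, and the \emph{adhesion} is the largest value of $|V_x\cap V_y|$ over
$xy\in E(T)$ (or zero if $T$ has no edges). The nodes whose bags meet a given path
of $G$ form a subtree. Moreover, if $xy\in E(T)$, then a path that meets both
$V_x$ and $V_y$ also meets $V_x\cap V_y$.

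\section{Highly-connected bags}
\label{sec:bags}

This section reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:rooted}. The lemma
is a weak form of a known fact; see~\cite[Theorem~2.3]{CDHH}
and~\cite[Theorem~3.1]{GJ}. Its proof uses the splitting step of Bellenbaum and
Diestel~\cite{BD} and a potential of Cygan et al.~\cite{Cygan}. It is short
because we may ignore small bags.

\begin{lemma}
  \label{lem:bags}
  For $\theta\ge1$, every graph $G$ has a tree-decomposition of adhesion less than
  $\theta$ in which each bag with more than $2\theta$ vertices is
  $\theta$-connected.
\end{lemma}

\begin{proof}
  Define the \emph{excess} of a bag $V_x$ to be $\max\{0,|V_x|-2\theta\}$. Among
  the tree-decompositions of adhesion less than $\theta$, choose
  $(V_x:x\in V(T))$ with least total excess. Suppose that some bag $V_r$ has
  positive excess and is not $\theta$-connected.

  By Menger's Theorem there are sets $X,Y\subseteq V_r$, and a set $S$ meeting all
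  $(X,Y)$-paths, such that $|S|<|X|=|Y|\le\theta$ and there are $|S|$ disjoint
  $(X,Y)$-paths. Write $V(G)=A\cup B$, where $X\subseteq A$, $Y\subseteq B$,
  $A\cap B=S$, and no edge joins $A-S$ to $B-S$. Each of the $|S|$ paths has
  exactly one vertex $s$ in $S$. Let $Q_s$ be its part from $s$ to $Y$, which lies
  in $B$. The bags
  \[A_x=(V_x-B)\cup\{s\in S: Q_s\text{ meets }V_x\}\]
  form a tree-decomposition of $G[A]$ with $S\subseteq A_r$. Since the paths $Q_s$
  are disjoint and lie in $B$, we have $|A_x|\le|V_x|$ for each node $x$, and
  $|A_x\cap A_y|\le|V_x\cap V_y|$ for each edge $xy$. Define a tree-decomposition
  $(B_x:x\in V(T))$ of $G[B]$ symmetrically. Joining the two copies of $T$ by an
  edge between the copies of $r$ gives a tree-decomposition of $G$ with adhesion
  less than $\theta$.

  For each node $x$, neither $A_x$ nor $B_x$ is larger than $V_x$, and
  \[|A_x|+|B_x|\le|V_x|+2|S|<|V_x|+2\theta.\]
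  So the excesses of $A_x$ and $B_x$ sum to at most that of $V_x$, and to less if
  both are positive. For $x=r$ the sum is smaller in every case, because
  $|A_r|=|V_r-B|+|S|<|V_r-B|+|Y|\le|V_r|$ and, likewise, $|B_r|<|V_r|$. Hence the
  total excess has decreased, which is a contradiction.
\end{proof}

Thus a graph of $\theta$-tree-width at least $m\ge2\theta$ has a
$\theta$-connected set with more than $m$ vertices. So Theorem~\ref{thm:main}
follows from Theorem~\ref{thm:rooted}.

\section{Ladders}

From now on we fix $\theta\ge2$, $n\ge3$, a graph $G$, and a $\theta$-connected
set $U$ in $G$. The numbers that we define may depend on $\theta$ and $n$, but
never on $G$ or $U$.

A \emph{$(t,\ell)$-ladder} of \emph{length} $m$ consists of
\begin{enumerate}[(L$_1$)]
\item a sequence $B_1,\ldots,B_m$ of disjoint connected sets, called
  \emph{beads}, each of which meets $U$;
\item $t$ disjoint paths, called \emph{rails}, each of which is a concatenation
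  of $m$ non-empty subpaths lying in $B_1,\ldots,B_m$, in this order; and
\item a set $Z$ of $\ell$ vertices, called \emph{hubs}, each of which lies in no
  bead and has a neighbour in every bead.
\end{enumerate}
Its \emph{width} is $t+\ell$. Either of $t$ and $\ell$ may be zero. Ladders are
essentially the necklaces of~\cite{GJ} that have no returning paths.

A path \emph{visits $B_1,\ldots,B_m$ in order} if it meets each of these sets and,
whenever $i<j$, its vertices in $B_i$ all precede its vertices in $B_j$. To obtain
a ladder it suffices to have, in place of (L$_2$), $t$ disjoint paths that avoid
$Z$ and visit the beads in order. Indeed, trim each path so that it starts in
$B_1$ and ends in $B_m$, and add each of its vertices that lies in no bead to the
bead that the path met most recently. We use this observation without further
comment. It shows, for instance, that a ladder can be shortened without changing
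its width.

A \emph{segment} is the union of one or more consecutive beads. If $t\ge1$, then
every segment is connected and meets every rail.

\section{Widening a ladder}

In this section we give two ways to increase the width of a ladder at the cost of
reducing its length. For $m\ge2$, let
\[d(m)=m^{m^2+2}\qquad\text{and}\qquad c(m)=2^{\theta+1}\theta m.\]
The first way is the familiar star--comb argument.

\begin{lemma}
  \label{lem:attach}
  Consider a ladder of width $k$ and a connected set $C$ that is disjoint from its
  beads and hubs. If $C$ is adjacent to at least $d(m)$ beads, then $G$ has a
  ladder of width $k+1$ and length $m$.
\end{lemma}

\begin{proof}
  Choose a neighbour of $C$ in each of $d(m)$ beads. Let $F$ be a tree in $G$
  whose leaves are exactly these vertices and whose other vertices are in $C$.
  Apply $(*)$ to the tree obtained from $F$ by suppressing its vertices of degree
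  two. We find in $F$ either a vertex $z\in C$ of degree at least $m$, or a path
  $P$, contained in $C$, through $m^2$ vertices of degree at least three.

  In the first case, $F-z$ contains $m$ disjoint paths from neighbours of $z$ to
  leaves of $F$. Add each path to the bead containing its leaf. Then $z$ is a new
  hub for these $m$ beads.

  In the second case, $F$ contains $m^2$ disjoint paths from $P$ to leaves of $F$,
  each meeting $P$ in just one vertex. Again add each path to the bead containing
  its leaf. By the Erd\H{o}s--Szekeres Theorem, after possibly reversing $P$, it
  visits $m$ of these beads in the order in which they occur in the ladder. Then
  $P$ is a new rail for these $m$ beads.

  In both cases the old rails and hubs avoid $C$, so we can keep them all.
\end{proof}

A set of paths \emph{crowds} a segment of a $(t,\ell)$-ladder if more than $t$ of
the paths meet that segment. The second way of widening a ladder uses paths that
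crowd many segments.

\begin{lemma}
  \label{lem:crowd}
  Consider a $(t,\ell)$-ladder with hub set $Z$, where $t\ge1$ and $\ell<\theta$.
  Let $X$ and $Y$ be segments with at least $\theta$ beads each, and let $\cM$ be
  a family of disjoint segments. If $G$ has no ladder of width $t+\ell+1$ and
  length $m$, then $G-Z$ has a set of $\theta-\ell$ disjoint $(X,Y)$-paths that
  crowds fewer than $c(m)$ members of $\cM$.
\end{lemma}

\begin{proof}
  Let $p=\theta-\ell$. Both $X$ and $Y$ contain at least $\theta$ vertices of $U$,
  so $G$ has $\theta$ disjoint $(X,Y)$-paths, and at least $p$ of them avoid $Z$.
  Choose a set $\cP$ of $p$ disjoint $(X,Y)$-paths in $G-Z$ so that the union $H$
  of these paths and the graphs $(G[M]:M\in\cM)$ has as few edges as possible.

  Suppose that $\cP$ crowds at least $c(m)$ members of $\cM$. As $\cP$ has at most
  $2^\theta$ subsets, there are distinct paths $P_0,\ldots,P_t\in\cP$ and
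  $2\theta m$ members of $\cM$ that each meet all of $P_0,\ldots,P_t$. List these
  members in the order in which $P_0$ first meets them, and divide the list into
  $m$ consecutive groups of size $2\theta$. For $1\le j<m$, let $e_j$ be the edge
  by which $P_0$ first enters a member of group $j+1$.

  The edge $e_j$ lies in no $G[M]$ with $M\in\cM$. So, by the choice of $\cP$, the
  graph $H-e_j$ does not have $p$ disjoint $(X,Y)$-paths. By Menger's Theorem, some
  set $S_j$ of at most $p-1$ vertices meets all $(X,Y)$-paths in $H-e_j$.
  Necessarily $S_j$ consists of one vertex from each path in $\cP-\{P_0\}$.
  Deleting $e_j$ and $S_j$ therefore cuts each path of $\cP$ into an initial part
  and a final part, either of which may be empty. No component of $H-e_j-S_j$
  meets both an initial part and a final part.

  Let $S_0=S_m=\emptyset$. Since $|S_{j-1}\cup S_j|<2\theta$, we can choose from
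  each group $j$ a member $M_j$ that avoids $S_{j-1}\cup S_j$. For $j<m$, both
  $M_j$ and $M_{j+1}$ are connected in $H-e_j-S_j$. The former meets $P_0$ before
  $e_j$ and the latter meets $P_0$ after $e_j$. Hence $M_j$ meets only initial
  parts and $M_{j+1}$ meets only final parts. It follows that each of
  $P_0,\ldots,P_t$ visits $M_1,\ldots,M_m$ in order. Together with $Z$, this gives
  a $(t+1,\ell)$-ladder of length $m$, which is a contradiction.
\end{proof}

\section{Narrow ladders}

Next we show that a long ladder can always be widened if it has too few rails and
hubs to give a $(\theta;n)$-wheel.

\begin{lemma}
  \label{lem:narrow}
  There is a function $f$ such that, for $m\ge2$, if $G$ has a $(t,\ell)$-ladder
  of length at least $f(m)$ with $2t+\ell<\theta$, then $G$ has a ladder of width
  $t+\ell+1$ and length $m$.
\end{lemma}

\begin{proof}
  Let $c=c(m)$ and $d=d(m)$, and set
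  \[f(m)=\max\{2\theta d^m,\ \theta+\theta(2d+2)^c\}.\]
  Let $B_1,\ldots,B_N$ be the beads, let $Z$ be the hub set, and suppose that the
  conclusion fails. By growing the beads in $G-Z$, we may assume that they cover
  each component of $G-Z$ that they meet. Let $\Gamma$ be the graph on
  $\{1,\ldots,N\}$ in which $i$ and $j$ are adjacent when $B_i$ and $B_j$ are.

  \begin{case-one}
    \quad $t=0$.
  \end{case-one}

  The graph $\Gamma$ has fewer than $2\theta$ components. Otherwise we could choose
  vertices of $U$ in $2\theta$ different components of $G-Z$ and link half of them
  to the other half by $\theta$ disjoint paths. Each of these paths would meet $Z$,
  whereas $\ell<\theta$. Also, every vertex of $\Gamma$ has degree less than $d$,
  by Lemma~\ref{lem:attach} applied to one bead and the ladder formed by the
  others. So, by $(*)$, $\Gamma$ has a path with $m$ vertices. Some path of $G-Z$
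  visits the corresponding beads in that order, and this gives a
  $(1,\ell)$-ladder of length $m$, which is a contradiction.

  \begin{case-two}
    \quad $t\ge1$.
  \end{case-two}

  By an \emph{interval} we mean a non-empty set of consecutive indices, and we
  write $B(I)$ for the segment indexed by an interval $I$.

  \begin{claim}
    Each interval $I$ of size $(2d+2)q$ contains an interval $J$ of size $q$ such
    that $I-J$ consists of two intervals, one on each side of $J$, and all
    neighbours of $J$ in $\Gamma$ lie in $I$.
  \end{claim}

  \begin{subproof}
    The beads before $B(I)$, if there are any, form a connected set, and so do the
    beads after it. Apply Lemma~\ref{lem:attach} to each of these sets and the
    ladder with beads $(B_i:i\in I)$. We see that fewer than $2d$ elements of $I$
    have a neighbour outside $I$. Divide $I$ into $2d+2$ intervals of size $q$. One
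    of them, other than the first and the last, contains no such element.
  \end{subproof}

  Let $I_0$ consist of the last $\theta(2d+2)^c$ indices. Applying the claim $c$
  times gives intervals $I_0\supset I_1\supset\cdots\supset I_c$ with
  $|I_c|=\theta$. For $1\le j\le c$, let $L_j$ and $R_j$ be the two segments indexed
  by $I_{j-1}-I_j$. These $2c$ segments are disjoint. Let
  $X=B_1\cup\cdots\cup B_\theta$, which is disjoint from $B(I_0)$, and let
  $Y=B(I_c)$.

  By Lemma~\ref{lem:crowd}, there are an index $j$ and a set of $\theta-\ell$
  disjoint $(X,Y)$-paths in $G-Z$ that crowds neither $L_j$ nor $R_j$. Each of these
  paths stays within the union of the beads, starts outside $B(I_j)$, and ends in
  $B(I_j)$. By the claim, the vertex just before it first enters $B(I_j)$ lies in
  $L_j\cup R_j$. Therefore $\theta-\ell\le2t$, which is a contradiction.
\end{proof}

\section{Generalized wheel-minors from ladders}

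It remains to close a ladder into a wheel. Consider a $(t,\ell)$-ladder with hub
set $Z$, where $t\ge1$ and $t+\ell\le\theta$. A segment $M$ is \emph{bypassed} if
there are disjoint segments $X_1,\ldots,X_\theta$ before $M$ and disjoint segments
$Y_1,\ldots,Y_\theta$ after $M$ such that, for each $a\in\{1,\ldots,\theta\}$,
there are $\theta-t-\ell$ disjoint $(X_a,Y_a)$-paths in $G-(M\cup Z)$. These paths
may meet the rest of the ladder arbitrarily. Let
\[h=n\theta^\theta+2\theta.\]

\begin{lemma}
  \label{lem:close}
  Let $t\ge1$ and $t+\ell\le\theta\le2t+\ell$. If a $(t,\ell)$-ladder has a
  bypassed segment consisting of $h$ beads, then $G$ has a model of a
  $(\theta;n)$-wheel that is rooted in $U$.
\end{lemma}

\begin{proof}
  Let $M$, $Z$, $X_a$, and $Y_a$ be as in the definition, and let $P_1,\ldots,P_t$
  be the rails. We first build the wheel without its closing edges.

  Let $B$ be a bead of $M$ that is not among the first $\theta$ or the last
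  $\theta$. Grow the sets $V(P_v)\cap B$ in $G[B]$ to obtain a partition of $B$ into
  connected sets $B^1,\ldots,B^t$. As $B$ is connected, there is a tree $T$ on
  $\{1,\ldots,t\}$ such that $B^u$ and $B^v$ are adjacent whenever $uv\in E(T)$.
  Choose $\rho\in V(T)$ such that $B^\rho$ meets $U$, and choose $\psi:Z\to V(T)$
  such that each hub $z$ has a neighbour in $B^{\psi(z)}$. A rooted tree is
  determined by its parent function, so there are at most
  $t^t\,t^\ell\le\theta^\theta$ possible triples $(T,\rho,\psi)$. Hence some $n$ of
  these beads, say $D_1,\ldots,D_n$ in order, have the same triple. Let $W_{v,i}$
  consist of $D_i^v$ and, if $i<n$, the vertices of $P_v$ strictly between $D_i$ and
  $D_{i+1}$. The sets $W_{v,i}$ and the hubs form a model of the graph defined from
  $(T,Z,\psi)$ by (W$_1$)--(W$_3$).

  Let $\tau=\min\{t,\lfloor\theta/2\rfloor\}$ and let $T'$ be a $\tau$-vertex
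  subtree of $T$ containing $\rho$. Keep the branch sets $W_{v,i}$ with
  $v\in V(T')$, and choose $\theta-2\tau$ further branch sets as follows.
  \begin{enumerate}[(i)]
  \item If $2t\le\theta$, then $T'=T$ and $\theta-2\tau\le\ell$. Take any
    $\theta-2\tau$ hubs.
  \item If $2t>\theta$, then $T'\ne T$ and $\theta-2\tau\in\{0,1\}$. When
    $\theta-2\tau=1$, choose $w\in V(T)-V(T')$ with a neighbour in $T'$, and take
    the single set $W_{w,1}\cup\cdots\cup W_{w,n}$.
  \end{enumerate}
  We now have a model, rooted in $U$, of a $(\theta;n)$-wheel on the tree $T'$ with
  its closing edges removed. Let $W$ be the union of its branch sets. Then
  $W\subseteq M\cup Z$, and $W$ avoids all beads before $D_1$ and all beads after
  $D_n$. The model uses $\theta-\tau$ of the $t+\ell$ rails and hubs. The other
  $t+\ell+\tau-\theta$ avoid $W$, and we call them \emph{spare}.

  Let $A$ be the set of vertices that come immediately after $D_n$ on the rails
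  $(P_v:v\in V(T'))$, and let $A'$ be the set of vertices that come immediately
  before $D_1$ on these rails. Thus $|A|=|A'|=\tau$.

  \begin{claim}
    There are $\tau$ disjoint $(A,A')$-paths in $G-W$.
  \end{claim}

  \begin{subproof}
    Otherwise, by Menger's Theorem, some set $S\subseteq V(G)-W$ with $|S|<\tau$
    meets all $(A,A')$-paths in $G-W$. Choose $v\in V(T')$ such that $P_v$ avoids
    $S$. The part of $P_v$ before $D_1$ and the part after $D_n$ lie in different
    components of $G-(W\cup S)$, say $K$ and $K'$ respectively. Segments are
    connected and meet $P_v$. So each segment before $D_1$ that avoids $S$ lies in
    $K$, and each segment after $D_n$ that avoids $S$ lies in $K'$.

    Since $|S|<\theta$, one of the first $\theta$ beads of $M$ lies in $K$ and one of
    the last $\theta$ lies in $K'$. Every spare hub has a neighbour in both of these
    beads, and every spare rail joins them by a subpath within $M$. Hence $S$
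    contains every spare hub, and it contains a vertex in $M$ from every spare rail.
    Therefore
    \[|S-(M\cup Z)|<\tau-(t+\ell+\tau-\theta)=\theta-t-\ell.\]
    On the other hand, $S$ avoids $X_a\cup Y_a$ for some $a$, so $X_a$ lies in $K$
    and $Y_a$ lies in $K'$. Thus $S$ meets each of the $\theta-t-\ell$ disjoint
    $(X_a,Y_a)$-paths in $G-(M\cup Z)$. This gives
    $|S-(M\cup Z)|\ge\theta-t-\ell$, which is a contradiction.
  \end{subproof}

  The paths in the claim define a permutation $\pi$ of $V(T')$: the path that starts
  on $P_v$ ends on $P_{\pi(v)}$. Adding that path to $W_{v,n}$ makes $W_{v,n}$
  adjacent to $W_{\pi(v),1}$. This supplies the closing edges.
\end{proof}

We can now prove Theorem~\ref{thm:rooted} and, with it, Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
  Let $m_\theta=h+2\theta$ and, for $k=\theta-1,\ldots,0$, let
  \[m_k=\max\{f(m_{k+1}),\ 2\theta^2+h\,\theta\,c(m_{k+1})\}.\]
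  Suppose that $|U|\ge m_0$. Single vertices of $U$ form the beads of a ladder of
  width $0$ and length $m_0$. Choose the largest $k\le\theta$ for which $G$ has a
  ladder of width $k$ and length $m_k$, and let this be a $(t,\ell)$-ladder with hub
  set $Z$.

  \begin{case-one}
    \quad $k=\theta$.
  \end{case-one}

  If $t=0$, then the hubs and any $n$ beads form a model of $K_{\theta,n}$ rooted in
  $U$. If $t\ge1$, then the segment formed by the middle $h$ beads is bypassed,
  since no paths are required, and Lemma~\ref{lem:close} applies.

  \begin{case-two}
    \quad $k<\theta$.
  \end{case-two}

  There is no ladder of width $k+1$ and length $m_{k+1}$. So, by
  Lemma~\ref{lem:narrow}, $2t+\ell\ge\theta>t+\ell$, and in particular $t\ge1$.
  Divide the first $\theta^2$ beads into segments $X_1,\ldots,X_\theta$ and the last
  $\theta^2$ beads into segments $Y_1,\ldots,Y_\theta$, with $\theta$ beads in each.
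  Between them choose a family $\cM$ of $\theta\,c(m_{k+1})$ disjoint segments, with
  $h$ beads in each.

  For each $a$, Lemma~\ref{lem:crowd} gives a set $\cP_a$ of $\theta-\ell$ disjoint
  $(X_a,Y_a)$-paths in $G-Z$ that crowds fewer than $c(m_{k+1})$ members of $\cM$.
  Hence some $M\in\cM$ is crowded by none of $\cP_1,\ldots,\cP_\theta$. Each $\cP_a$
  then contains at least $\theta-t-\ell$ paths that avoid $M$. So $M$ is bypassed,
  and Lemma~\ref{lem:close} gives the required wheel.
\end{proof}

\end{document}
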